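\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\co}{\mathcal O}
\newcommand{\cl}{\mathcal L}
\newcommand{\cp}{\mathcal P}
\newcommand{\cf}{\mathcal F}
\newcommand{\ci}{\mathcal I}
\newcommand{\ka}{\mathfrak a}
\newcommand{\kg}{\mathfrak g}
\newcommand{\kl}{\mathfrak l}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\br}{\mathbf R}
\newcommand{\sG}{\mathsf G}
\newcommand{\sV}{\mathsf V}
\newcommand{\sB}{\mathsf B}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\sN}{\mathsf N}
\newcommand{\ep}{\epsilon}
\newcommand{\rv}{\mathrm v}
\newcommand{\val}{\mathrm{val}}
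\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ec}{\mathrm{Ec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tW}{\widetilde W}

\title{Arthur's weighted orbital integrals for $\gl_n$ and for split elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate Arthur's weighted orbital integrals of the unit function for every regular semisimple element of $\mathfrak{gl}_n$ over any non-archimedean local field. We do the same for every split element of a split reductive Lie algebra, under the standard hypotheses on the residue characteristic. In both cases the result is a polynomial in the order of the residue field. Chen had reduced these integrals, by a recursion, to counting points on the fundamental domains of affine Springer fibers, and had calculated them for $\gl_2$ and $\gl_3$. We also give that reduction in closed form.
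\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field, with ring of integers $\co$, uniformizer $\ep$ and residue field $k=\mathbf F_q$ of characteristic $p$. Let $G$ be a split connected reductive group over $\co$ with simply connected derived group, $A$ a split maximal torus and $W$ the Weyl group. Let $\gamma\in\kg(\co)$ be regular semisimple, $T$ its centralizer, and $M_0$ the Levi subgroup in which $T$ is elliptic. We suppose that $A\subset M_0$. For a Levi subgroup $M\supset M_0$, Arthur's weighted orbital integral is
$$
J_M(\gamma)=\int_{T(F)\backslash G(F)}\mathbf 1_{\kg(\co)}\big(\Ad(g)^{-1}\gamma\big)\,\rv_M(g)\,\frac{dg}{dt}.
$$
We write $J_M^L(\gamma)$ for its analogue on a Levi subgroup $L\supset M$, and put $\delta_M^L=\frac12\val\det(\mathrm{ad}\,\gamma\,|\,\kl/\mathfrak m)$. Arthur's descent formula \cite[Cor.~7.2]{A2} gives
$$
J_M(\gamma)=\sum_{L\supset M_0}\theta(M,L)\,q^{\delta_L^G}J_{M_0}^L(\gamma),
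$$
where $\theta(M,L)$ is the Jacobian of the projection $\ka_{M_0}^L\to\ka_M^G$ if this map is bijective, and $0$ otherwise. So it is enough to calculate $J_{M_0}(\gamma)$.

Suppose that $F=k(\!(\ep)\!)$, that $p>|W|$ and that $T$ splits over a totally ramified extension. Chen \cite{C} shows that $J_M(\gamma)$ is then determined, through recurrence relations, by the numbers of rational points of the fundamental domains $F_\gamma^L$ of the affine Springer fibers. He carries out the calculation for $\gl_2$ and $\gl_3$. For split $\gamma$ in higher rank he proposes a conjectural answer, conditional on purity. We obtain unconditional formulas for all $\gamma$ when $G=\gl_n$, and for all $G$ when $\gamma$ is split.

For a family $(a_B)$ indexed by the non-empty subsets of a finite set $I$, define its \emph{cumulant}
$$
\kappa_I(a_B)=\sum_{\sigma}(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{B\in\sigma}a_B,
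$$
where $\sigma$ runs over the set partitions of $I$.

\begin{thm}\label{main}
Let $G=\gl_n$, with no condition on $F$ or on the ramification of $\gamma$. Let $I$ index the irreducible factors of the characteristic polynomial of $\gamma$. For $B\subset I$, let $n_B$ be the total degree of the factors in $B$, and $\delta(B)$ the sum of the valuations of their pairwise resultants. Then
$$
J_{M_0}(\gamma)=q^{\delta(I)}\lim_{t\to1}\,(t-1)^{1-|I|}\,\kappa_I\big(q^{-\delta(B)}\langle \sS_B,h_{n_B}\rangle\big).
$$
Here the symmetric functions $\sS_B$ are built from $p_1$ by products, Adams operations and the explicit operator \eqref{D}, following Newton's algorithm for $\gamma$ (definition \ref{defS}). The right hand side is a polynomial in $q$ which depends only on the slopes, multiplicities and residue degrees met in this algorithm.
\end{thm}

For split elements only the operator $\nabla$ of Macdonald theory is needed. We take it with parameters $(q^{-1},t)$.

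\begin{thm}\label{nabla}
Let $\gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_n)$ and $I=\{1,\dots,n\}$. Put $g_{\{i\},m}=p_1$ and $g_{B,m}=\prod_{B'}\nabla g_{B',m+1}$, where $B'$ runs over the classes of $B$ for the relation $\gamma_i\equiv\gamma_j \bmod \ep^{m+1}$. Then
$$
J_A(\gamma)=q^{\delta(I)}\lim_{t\to1}\,(t-1)^{1-n}\,\kappa_I\big(\langle g_{B,0},e_{|B|}\rangle\big).
$$
\end{thm}

For example, for $n=3$ and root valuation $(1,2)$ we have $g_{I,0}=\nabla(p_1\nabla p_1^2)$. The formula gives $5q^4-7q^3+q+1$, in agreement with \cite[Thm.~1.1]{C}.

For general $G$ we assume the standard hypotheses:
\begin{itemize}
\item[(H)] $p$ is good for $G$, and $\kg_k$ has a non-degenerate invariant bilinear form.
\end{itemize}
They hold if $p>|W|$, they hold for $\gl_n$ and every $p$, and they pass to Levi subgroups.

\begin{thm}\label{split}
Assume $(\mathrm H)$ and $T=A$. Let $G_i$ be the Levi subgroup with roots $\{\alpha\mid\val\,\alpha(\gamma)\geq i\}$, and let $m$ be the largest root valuation. Then
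$$
J_A(\gamma)=\frac{q^{\delta_A^G}}{\sum_{w\in W}q^{\ell(w)}}\;\big\langle \mathbf e_G,\ \pr_{G_1}\mathbf N\ \pr_{G_2}\mathbf N\cdots\pr_{G_m}\mathbf N\ \mathbf e_A\big\rangle .
$$
The finite matrix $\mathbf N$ over $\bq[q^{\pm1}]$, the coordinate projections $\pr_L$ and the basis vectors $\mathbf e_A,\mathbf e_G$ are constructed in \S\ref{secsplit} from the root datum alone. The right hand side is a polynomial in $q$ which depends only on the root valuations.
\end{thm}

Finally, the relation with the fundamental domains has a closed form, and needs no condition on $T$. Let $\Sigma_\gamma^L\subset\ka_{M_0}$ be the polytope of a regular geometric point of the affine Springer fiber $\mathcal X_\gamma^L$. Put
$$
\mathbf F^L=\sum_{\nu\in X_*(M_0)/H_{M_0}(T(F))}\big|\{x\in\mathcal X^L_\gamma(k)\mid \ec_{M_0}(x)\subset\Sigma_\gamma^L+\nu\}\big|.
$$
In the totally ramified case the sum has one term, and $\mathbf F^L=|F_\gamma^L(k)|$.

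\begin{thm}\label{fund}
Let $F=k(\!(\ep)\!)$ and $p>|W|$. With $\mu$ the M\"obius function of the lattice of Levi subgroups containing $M_0$,
$$
J_{M_0}(\gamma)=\sum_{M_0\subset L\subset L'}(-1)^{\dim\ka_{M_0}^L}\,|\mu(L,L')|\,\vol\big(\pi_{L'}\Sigma^G_\gamma\big)\,q^{\delta_L^G}\,\mathbf F^L .
$$
\end{thm}

Our approach is to replace $\kg(\co)$ by an arbitrary Moy--Prasad lattice $\kg_{y,r}$, and to evaluate the weight at the point $y$ of the building. The resulting integrals satisfy a differential equation in $y$, and linear relations wherever the lattice jumps. Together these allow us to raise the level $r$ up to the depth of $\gamma$. There the integral either vanishes or belongs to a simpler element. This proves theorem \ref{split}. For $\gl_n$ we then identify the coefficients of the recursion, by evaluating it on random matrices with a given Newton polygon.

Several ingredients come from the theory of unweighted integrals. Raising the level is modelled on the homogeneity theorems of Waldspurger and DeBacker \cite{W2,D} and on Tsai's algorithm \cite{T}. Ordinary orbital integrals on $\gl_n$ were calculated for tame elements by Waldspurger \cite{W1} and Kivinen--Tsai \cite{KT}, and for plane branches in any characteristic by Oblomkov \cite{O1,O2}. From these works we take the monomial change of variables of \S\ref{sectransform}, and the idea of identifying a universal operator on special elements. We claim no novelty for the case $|I|=1$ of theorem \ref{main}. The differential equation is an infinitesimal form of Arthur's non-invariance formula \cite{A1}. Proposition \ref{cumulant} is an analogue, for the Quot series of Kivinen--Trinh \cite{KTr}, of the relation of Migliorini--Shende--Viviani \cite{MSV} between Hilbert schemes of subcurves and compactified Jacobians.

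We do not calculate the integrals of non-split elements outside $\gl_n$. In that generality they are not polynomials in $q$, by the example of Bernstein and Kazhdan in \cite{KL}. Our results concern point counts, and we make no claim about purity or about the conjecture on Poincar\'e polynomials in \cite{C}.

\subsection*{Notations}
We use Arthur's notations $\cl(M)$, $\cp(M)$, $\cf(M)$, $\ka_M^L$, $\Delta_P$, and the maps $\pi_L$, $H_P$, as in \cite{C}. We put $\ka=\ka_A$, we write $\Phi_L$ for the roots of $L$, and $\tW_L=W_L\ltimes X_*(A)$. The groups $L(\co)$ and the maximal compact subgroup of $T(F)$ have volume $1$. The lattice $\ker(X_*(M)\to X_*(L))$, of which the simple coroots form a basis, has covolume $1$ in $\ka_M^L$. The ring of symmetric functions in $z=(z_1,z_2,\dots)$ is $\Sym=\bigoplus\Sym_n$, with the notations of \cite{M}. Square brackets denote plethystic substitution.

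\section{Weighted orbital integrals and the fundamental domains}

\subsection{The weight factor on the building}\label{secweight}

We view $\ka$ as an apartment of the extended building $\mathcal B$ of $G(F)$, on which $\ep^\nu$ acts as translation by $\nu$. For $(y,r)\in\ka\times\br$ the Moy--Prasad lattice is
$$
\kg_{y,r}=\bigoplus_{\alpha\in\Phi_G\cup\{0\}}\ep^{\lceil\alpha(y)+r\rceil}\kg_\alpha(\co),
$$
and $\kg_{gy,r}=\Ad(g)\kg_{y,r}$. We call $r$ the \emph{level}.

For $Q=LN\in\cf(A)$, let $f_Q:\mathcal B\to\mathcal B^L$ be the retraction along the orbits of $N(F)$, and let $H_Q$ be its composite with the projection $\mathcal B^L\to\ka_L$. For $x\in\mathcal B$, the points $H_P(x)$, $P\in\cp(M)$, form a positive orthogonal family. Let $\ec_M(x)$ be their convex hull and $\rv_M(x)$ its volume, so that $\rv_M(g)=\rv_M(g\cdot0)$. The face of $\ec_M(x)$ attached to $Q\in\cf(M)$ has volume $\rv_M^L(f_Qx)$.

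\begin{lem}\label{fiber}
Let $Q=LN\in\cf(M_0)$, $l\in L(F)$ and $y\in\ka$. The number of $x\in f_Q^{-1}(ly)$ with $\gamma\in\kg_{x,r}$ is zero unless $\gamma\in\kl_{ly,r}$. In that case it is $q^{\delta_L^G+b_Q(y,r)}$, where
$$
b_Q(y,r)=\sum_{\alpha\in\Phi(N,A)}\big(\lceil\alpha(y)\rceil-\lceil\alpha(y)+r\rceil\big).
$$
\end{lem}

\begin{proof}
Put $X=\Ad(l)^{-1}\gamma$. The map $n\mapsto\Ad(n)^{-1}X-X$ is a bijection $N(F)\to\mathfrak n(F)$ with constant Jacobian $q^{-\delta_L^G}$. We count the cosets of the stabilizer of $y$ in the inverse image of $\mathfrak n\cap\kg_{y,r}$. This stabilizer has the same volume as $\mathfrak n\cap\kg_{y,0}$.
\end{proof}

\subsection{Proof of theorem \ref{fund}}

Write $M=M_0$, and let $\Sigma_P$, $P\in\cp(M)$, be the vertices of $\Sigma=\Sigma^G_\gamma$. We use the following result of Goresky, Kottwitz and MacPherson (\cite{GKM}, \cite[Prop.~3.1]{C}). It is geometric, so the ramification of $T$ plays no role.
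\begin{itemize}
\item For $x\in\mathcal X_\gamma$, the orthogonal family $(\Sigma_P-H_P(x))_P$ is positive.
\item For adjacent $P,P'$, the vector $\Sigma_P-\Sigma_{P'}$ is the image in $X_*(M)$ of $\sum\val(\alpha(\gamma))\alpha^\vee$, summed over the roots of $T$ in $N_P\cap N_{P'}^-$.
\end{itemize}
Thus $\Sigma$ is a lattice zonotope, and its face attached to $Q\in\cp(L)$ is a translate of $\Sigma_\gamma^L$.

Unfolding the integral shows that $\mathbf F^G$ is the orbital integral of $\mathbf 1_{\kg(\co)}$ with weight
$$
|\{\nu\in X_*(M)\mid\ec_M(x)+\nu\subset\Sigma\}|.
$$
By positivity, this weight is the number of lattice points in the convex hull of the $\Sigma_P-H_P(x)$. By Brion's formula \cite{B}, it is the volume of the product of the two $(G,M)$-families
$$
c_P(\lambda)=e^{-\lambda(H_P(x))},\qquad d_P(\lambda)=e^{\lambda(\Sigma_P)}\prod_{\alpha\in\Delta_P}\frac{\lambda(\alpha^\vee)}{1-e^{-\lambda(\alpha^\vee)}}.
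$$
Arthur's product formula \cite[Lem.~6.3, Cor.~6.4]{A1} says that $(cd)_M=\sum_{Q\in\cf(M)}c_M^Qd'_Q$, with $\sum_{Q\in\cp(L)}d'_Q=d_L$. Here $c_M^Q=(-1)^{\dim\ka_M^L}\rv_M^L(f_Qx)$. The restriction of $d$ to $\ka_L^*$ has the same shape as $d$, so $d_L=|\pi_L\Sigma\cap X_*(L)|$. Integrating, and using lemma \ref{fiber} with $r=0$, we get
\begin{equation}\label{FJ}
\mathbf F^G=\sum_{L\in\cl(M)}(-1)^{\dim\ka_M^L}\,q^{\delta_L^G}J_M^L(\gamma)\,|\pi_L\Sigma\cap X_*(L)|.
\end{equation}

It remains to invert this. In the incidence algebra of $\cl(M)$, put $V_{L,L'}=\vol(\pi_L\Sigma_\gamma^{L'})$. The number of lattice points of a lattice zonotope is the sum of the relative volumes of the parallelepipeds spanned by the independent subsets of its generators \cite{S}. Grouping the subsets by their span gives $|\pi_L\Sigma\cap X_*(L)|=\sum_{L'\supset L}V_{L,L'}$. Hence \eqref{FJ}, written for all Levi subgroups, says that
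$$
\big(q^{-\delta_M^L}\mathbf F^L\big)_L=\big((-1)^{\dim\ka_M^L}q^{-\delta_M^L}J_M^L\big)_L\cdot V\mu^{-1}.
$$
The product formula for the families $e^{\pm\lambda(\Sigma_P)}$ shows that $V^{-1}$ has entries $(-1)^{\dim\ka_L^{L'}}V_{L,L'}$. As $\cl(M)$ is a geometric lattice, $\mu(L,L')$ has sign $(-1)^{\dim\ka_L^{L'}}$. Multiplying by $\mu V^{-1}$ gives the theorem. \qed

\section{Counting points by wall-crossing}

In this section we assume (H).

\subsection{The relations at a point}

Let $L\in\cl(A)$. An \emph{$L$-chamber} is a connected component of the complement in $\ka\times\br$ of the hyperplanes
$$
\alpha(y)\in\bz\quad(\alpha\in\Phi_L),\qquad\alpha(y)+r\in\bz\quad(\alpha\in\Phi_L\cup\{0\}).
$$
On a chamber $c$, the lattice $\kl_c=\kl_{y,r}$ and the Iwahori subgroup $\ci_c\subset L(F)$ fixing $y$ are constant. For $L'\subset L$, we also write $c$ for the $L'$-chamber containing $c$.

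Fix a point $\mathbf p=(y,r)$. Put
$$
\Phi_0=\{\alpha\in\Phi_L\mid\alpha(y)\in\bz\},\qquad\Phi_1=\{\alpha\in\Phi_L\cup\{0\}\mid\alpha(y)+r\in\bz\}.
$$
Divide the root coordinates by suitable powers of $\ep$. This identifies the reductive quotient $\sG$ of the parahoric subgroup at $y$ with the subgroup of $L_k$ with roots $\Phi_0$. It identifies $\sV=\kl_{y,r}/\kl_{y,r+}$ with the sum of the weight spaces of $\kl_k$ with weights in $\Phi_1$. A chamber $c$ with $\mathbf p\in\bar c$ defines a Borel subgroup $\sB_c\subset\sG$ and a $\sB_c$-stable subspace $\sV_c=\kl_c/\kl_{y,r+}$. Put
$$
\varphi_c(X)=|\{g\in(\sG/\sB_c)(k)\mid g^{-1}X\in\sV_c\}|,\qquad X\in\sV(k).
$$

We recall some facts on nilpotent orbits (\cite[\S\S2.9, 5.8, 5.9]{J}, \cite{P}). To each nilpotent orbit $\mathfrak o\subset\kl_{\bar k}$ is attached a $W_L$-orbit of cocharacters $\lambda\in X_*(A)$, given by its weighted Dynkin diagram. The list of these $\lambda$, together with $\dim\mathfrak o$, does not depend on $p$. Let $\kl(i)$ be the weight spaces of $\lambda$ and $P_\lambda$ its parabolic subgroup. Then:
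\begin{enumerate}
\item $\mathfrak o\cap\kl(\geq2)=(\mathfrak o\cap\kl(2))+\kl(>2)$, and this set is dense in $\kl(\geq2)$;
\item each $X\in\mathfrak o$ has smooth centralizer, and lies in $g\,\kl(\geq2)$ for exactly one $g\in L/P_\lambda$;
\item $[X,\kl(i)]=\kl(i+2)$ for $X\in\mathfrak o\cap\kl(2)$ and $i>0$.
\end{enumerate}

Let $\xi$ be a vector pointing from $\mathbf p$ into $c$. Let $\lambda\circ c$ be the chamber containing $\mathbf p+s(-\lambda,2)+s^2\xi$ for small $s>0$. It contains points of level $>r$. On the free $\bz[q^{\pm1}]$-module generated by the chambers adjacent to $\mathbf p$, define
$$
E_\lambda[c]=\sum_w q^{e(\lambda,wc)}[\lambda\circ wc].
$$
Here $w$ runs over representatives of $\mathrm{Stab}(\lambda)\backslash W(\Phi_0)$, and
$$
e(\lambda,c)=|\{\alpha\in\Phi_0\mid\alpha(\lambda)>0,\ \alpha\notin\sB_c\}|-|\{\alpha\in\Phi_1\mid\alpha(\lambda)>2,\ \alpha\notin\sV_c\}|.
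$$

\begin{lem}\label{wall}
Write $[c]-\prod_\lambda(1-E_\lambda)[c]=\sum a_{c'}[c']$, where the factors are applied in order of decreasing $\dim\mathfrak o$. Then $\varphi_c=\sum a_{c'}\varphi_{c'}$ on the nilpotent elements of $\sV(k)$. Every $c'$ in the sum contains points of level $>r$.
\end{lem}

\begin{proof}
The second assertion is clear. Let $\mathsf P=\sG\cap P_\lambda$, with unipotent radical $\mathsf U$. For a $\sG(k)$-invariant function $\varphi$ and $X\in\sV(\geq2)$, let $\bar\varphi(X)$ be the mean of $\varphi$ over $X+\sV(>2)$. Extend $\bar\varphi$ by zero, and put
$$
(E_\lambda\varphi)(X)=\sum_{g\in(\sG/\mathsf P)(k)}\bar\varphi(g^{-1}X).
$$
On the functions $\varphi_c$ this agrees with the formal operator. Indeed, cut $\sG/\sB_c$ into the orbits $\mathsf Pw\sB_c/\sB_c$. The contribution of such an orbit to $\bar\varphi_c(X)$ is $q^{e(\lambda,wc)}$ times the number of $g\in(\mathsf P/\sB_{\lambda\circ wc})(k)$ with $g^{-1}X\in\sV_{\lambda\circ wc}$. The first term of $e$ comes from $\mathsf U/\mathsf U\cap\sB_{wc}$, and the second from the mean.

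Let $X\in\mathfrak o\cap\sV(\geq2)(k)$. Take the part of (3) which is homogeneous for the grading of $\kl_k$ by $\alpha(y)\in\br/\bz$. By successive approximation it gives $\mathsf U(k)X=X+\sV(>2)(k)$, so $\bar\varphi(X)=\varphi(X)$. By (1) and (2), $E_\lambda\varphi$ is therefore supported in $\bar{\mathfrak o}$, equals $\varphi$ on $\mathfrak o\cap\sG(k)\sV(\geq2)$, and vanishes on the rest of $\mathfrak o$. So $1-E_\lambda$ kills $\varphi$ on $\mathfrak o\cap\sG(k)\sV(\geq2)$, and otherwise changes it only on orbits of smaller dimension.

It remains to see that these sets cover $\mathfrak o\cap\sV(k)$ as $\lambda$ runs over its $W_L$-orbit. Let $X\in\mathfrak o\cap\sV(k)$, and let $gP_\lambda$ be the point given by (2). It is rational, since it is unique. Let $S\subset A_k$ be the subgroup scheme with character group $X^*(A)/\{\chi\mid\chi(y)\in\bz\}$. It acts on $\sV$ by a single character, so it normalizes the line through $X$. This normalizer is generated by the smooth centralizer of $X$ and a cocharacter of $gP_\lambda g^{-1}$. Hence $S$ fixes $gP_\lambda$. Write $gP_\lambda=uwP_\lambda$ in the root coordinates of its Bruhat cell. Only roots trivial on $S$, that is roots of $\Phi_0$, can occur in $u$. So $u\in\sG(k)$, and $u^{-1}X$ lies in the space $\sV(\geq2)$ of $w\lambda$.
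\end{proof}

\subsection{A linear system}

Let $\rho\in\bq$, and let $\rho_0<\rho$ be $0$ or $-\infty$.

\begin{defn}
A \emph{solution on $(\rho_0,\rho)$} is a family of polynomials $Z_c^L$ on $\ka$, indexed by $L\in\cl(A)$ and the $L$-chambers $c$ meeting $\rho_0<r<\rho$, with the following properties.
\begin{itemize}
\item[(S1)] $Z^L_{wc}(wy)=Z^L_c(y)$ for $w\in\tW_L$.
\item[(S2)] For $\eta\in\ka$,
$$
\partial_\eta Z^L_c(y)=\sum_{Q=L'N}\ \sum_{w\in W_{L'}\backslash W_L}\varpi_Q(w\eta)\,q^{b_Q(wc)}\,Z^{L'}_{wc}(wy).
$$
Here $Q$ runs over the maximal parabolic subgroups of $L$ containing $A$, and $\varpi_Q$ is the corresponding fundamental weight.
\item[(S3)] Let $\mathbf p=(y,r)$ with $\rho_0<r<\rho$. If $\sum a_c\varphi_c$ vanishes on the nilpotent elements of $\sV(k)$, then $\sum a_cZ^L_c(y)=0$.
\end{itemize}
\end{defn}

For $L\supset M_0$ and $y$ in the closed alcove of $c$, put
\begin{equation}\label{Z}
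Z_c^L(y)=\frac{q^{-\delta_{M_0}^L}}{\vol(\ci_c)}\int_{T(F)\backslash L(F)}\mathbf 1_{\kl_c}\big(\Ad(g)^{-1}\gamma\big)\,\rv^L_{M_0}(gy)\,\frac{dg}{dt}.
\end{equation}
Put $Z^L_c=0$ if $L\not\supset M_0$.

\begin{prop}\label{issolution}
The functions \eqref{Z} form a solution on $(-\infty,0)$.
\end{prop}

\begin{proof}
Property (S1) is a change of variables.

For $Q=L'N$ we have $L(F)=\bigsqcup Q(F)w\ci_c$, over $w\in W_{L'}\backslash W_L$. For $g\in N(F)lw\ci_c$ with $l\in L'(F)$, we have $f_Q(gy)=lwy$. So every $H_Q(gy)$ is affine in $y$, and $Z_c^L$ is a polynomial. The derivative of the volume of a polytope is the sum of the volumes of its facets times their normal velocities. The facet attached to a maximal $Q\supset M_0$ has volume $\rv_{M_0}^{L'}(lwy)$ and velocity $\varpi_Q(w\eta)$. Summing over the fibers of $f_Q$ by lemma \ref{fiber} gives (S2).

For (S3), note that $\rv^L_{M_0}(gy)$ is right invariant under the parahoric subgroup at $y$. So, up to a constant independent of $c$, we may replace $\mathbf 1_{\kl_c}$ in \eqref{Z} by the inflation of $\varphi_c$ to $\kl_{y,r}$. The powers of $\gamma$ in a faithful representation are bounded. Hence, for $r<0$, any conjugate of $\gamma$ lying in $\kl_{y,r}$ has nilpotent image in $\sV$.
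\end{proof}

Call a chamber \emph{terminal} if it meets $r<\rho$ and its closure meets $r=\rho$. For each terminal $c$, choose a rational point $y_c$ with $(y_c,\rho)\in\bar c$.

\begin{prop}\label{reduce}
For every $L$-chamber $c$ meeting $\rho_0<r<\rho$ and every rational $y$, there is a finite expression
$$
Z_c^L(y)=\sum_{L'\subset L}\ \sum_{c'\ \mathrm{terminal}}a(L',c')\,Z^{L'}_{c'}(y_{c'}),\qquad a(L',c')\in\bq[q^{\pm1}].
$$
The coefficients are computed from the root datum. They depend neither on $k$ nor on the solution.
\end{prop}

\begin{proof}
We argue by induction on the semisimple rank of $L$. By (S2), the degree of $Z_c^L$ is at most this rank. By Taylor's formula and (S2), the difference of two values of $Z^L_c$ at rational points is an explicit combination of values of the $Z^{L'}$, $L'\subsetneq L$. So we may move $y$ freely. This settles the case where $c$ is terminal.

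Otherwise, choose a rational point $\mathbf p\in\bar c$ of maximal level $r(c)<\rho$, and move $y$ to its first coordinate. By lemma \ref{wall} and (S3), we may then replace $c$ by chambers $c'$ with $r(c')>r(c)$. The numbers $r(c)$ form a discrete set, since the arrangement is rational and periodic. So the process stops.
\end{proof}

\section{Calculations for split elements}\label{secsplit}

Take $(\rho_0,\rho)=(-\infty,0)$. For each $L\in\cl(A)$, choose representatives $c$ of the finitely many $\tW_L$-orbits of terminal chambers. The pairs $(L,c)$ index the basis in theorem \ref{split}, and $\pr_H$ is the projection on the pairs with $L\subset H$. There is a single pair with $L=A$, which gives $\mathbf e_A$. The vector $\mathbf e_G$ belongs to a $G$-chamber with $\kg_c=\kg(\co)$ and $y_c=0$.

Apply proposition \ref{reduce} to the translate $c-(0,1)$, and use (S1). This defines the matrix $\mathbf N$:
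$$
q^{-|\Phi_L|/2}\,Z^L_{c-(0,1)}(y_c)=\sum_{L'\subset L,\ c'}\mathbf N_{(L,c),(L',c')}\,Z^{L'}_{c'}(y_{c'}).
$$

\begin{proof}[Proof of theorem \ref{split}]
Let $\mathbf z(\gamma)$ be the vector of the integrals $Z_c^L(y_c)$ of \eqref{Z}. Its $\mathbf e_A$-coordinate is $1$. Its $\mathbf e_G$-coordinate is $q^{-\delta_A^G}J_A(\gamma)\sum_wq^{\ell(w)}$. Since $\kl_{c-(0,1)}=\ep^{-1}\kl_c$, we have $\mathbf z(\ep\gamma)=\mathbf N\mathbf z(\gamma)$.

As $p$ is good, the roots vanishing on $\gamma$ modulo $\ep$ are those of a Levi subgroup $G_1$. Suppose that $L\not\subset G_1$, and put $L'=L\cap G_1$. Then $\delta_{L'}^L=0$. By lemma \ref{fiber}, every $x\in\mathcal B^L$ with $\gamma\in\kl_{x,0}$ lies in $\mathcal B^{L'}$. The polytope of such a point is parallel to $\ka_A^{L'}$, so $\rv_A^L(x)=0$. Since $\kl_c\subset\kl_{y_c,0}$, we get $\mathbf z(\gamma)=\pr_{G_1}\mathbf z(\gamma)$.

By (H) and the simple connectedness of $G_{\mathrm{der}}$, the differentials of the simple roots of $G_1$ are linearly independent modulo $\ep$. So $\gamma=\zeta+\ep\gamma_1$ with $\zeta,\gamma_1\in\mathrm{Lie}(A)(\co)$ and $\zeta$ central in $\kg_1$. For $L\subset G_1$, translation by $\zeta$ preserves the lattices $\kl_c$ and commutes with $L(F)$. Hence
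$$
\mathbf z(\gamma)=\pr_{G_1}\mathbf N\,\mathbf z(\gamma_1),
$$
where only the coordinates with $L\subset G_1$ are involved. Repeating the argument in $G_1$ gives the formula.

The result is a Laurent polynomial in $q$. The formula also holds over all unramified extensions of $F$. Since $J_A$ is a finite sum of volumes of lattice polytopes, the values at all powers of $q$ have bounded denominators. So no negative power occurs.
\end{proof}

By \eqref{FJ}, under the hypotheses of theorem \ref{fund}, the number $|F_\gamma(k)|$ is also an explicit polynomial in $q$ for every split $\gamma$.

\section{Counting lattices}

\subsection{Plane data}

Newton's algorithm changes the uniformizer, and in mixed characteristic this may destroy the base field. We therefore work in a wider setting. Let $\mathbf W(k)$ be the ring of Witt vectors.

\begin{defn}
A \emph{plane datum} over $k$ is a triple $(E,\ep,\gamma)$ of the following kind. The $\mathbf W(k)$-algebra $E$ is a finite product of local fields of residue characteristic $p$, the element $\ep\in E^\times$ is topologically nilpotent, and $\gamma\in\co_E$. The closure $R$ of $\mathbf W(k)[\ep,\gamma]$ is open in $E$, and $p\in\ep R$. The \emph{rank} of the datum is $n=\dim_k\co_E/\ep\co_E$.
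\end{defn}

We fix a decomposition $E=\prod_{i\in I}E_i$ into \emph{blocks}, which need not be fields. Each $E_B=\prod_{i\in B}E_i$ is again a plane datum, of rank $n_B$.

Write $p=\ep h(\ep,\gamma)$ with $h\in\mathbf W(k)[Y][\![X]\!]$. Then $R$ is a quotient of $\mathcal A=\mathbf W(k)[Y][\![X]\!]/(p-Xh)$. This ring is regular of dimension two, because $\mathcal A/X=k[Y]$. Each block defines a reduced curve on $\mathrm{Spec}\,\mathcal A$. Let $\delta_{ij}$ be the intersection numbers of these curves over $k$, and put $\delta(B)=\sum_{\{i,j\}\subset B}\delta_{ij}$.

A \emph{lattice} is a compact open $R$-submodule $\Lambda\subset E$. Its degree is $\deg\Lambda=\log_q(\vol\,\Lambda/\vol\,\co_E)$. Define $\chi(\Lambda)\in\Sym_n$ by
$$
\chi(\Lambda)=\sum_a z^a\,|\{\gamma\text{-stable flags in }\Lambda/\ep\Lambda\text{ with quotients of dimensions }a_1,a_2,\dots\}|.
$$
We use the same notation $\chi(X)$ for any endomorphism $X$ of a $k$-vector space.

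A \emph{filtration of level $r\geq0$} is a decreasing left continuous family of lattices $(\Lambda_s)_{s\in\br}$ with $\ep\Lambda_s=\Lambda_{s+1}$ and $\gamma\Lambda_s\subset\Lambda_{s+r}$. It has \emph{type} $y\in\br^n$ if its jumps are $-y_1,\dots,-y_n$ modulo $\bz$. For a total order $P$ on $I$, put
$$
H_P(\Lambda_\bullet)=\Big(-\int_{-1}^0\deg\pr_i\big(\Lambda_s\cap E_{\{j\leq_Pi\}}\big)\,ds\Big)_{i\in I}.
$$
Let $\rv(\Lambda_\bullet)$ be the volume of the convex hull of these points, and $\rv(\Lambda)$ its value on $\Lambda_s=\ep^{\lceil s\rceil}\Lambda$.

We write $\sum'$ for the finite sum over the lattices with $\co_E\Lambda=\co_E$, or over the filtrations with $\co_E\Lambda_0=\co_E$. It is the sum over $E^\times$-orbits, weighted by the inverse volumes of the stabilizers. So it can be calculated fiberwise along $E^\times$-equivariant maps. With $\Lambda$ running over lattices of $E_B$, put
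$$
\sJ_B=q^{-\delta(B)}{\sum}'\,\rv(\Lambda)\chi(\Lambda),\qquad \sQ_B=q^{-\delta(B)}{\sum}'\,t^{-\deg\Lambda}\chi(\Lambda).
$$
For the datum $(F[\gamma],\ep,\gamma)$ with its field factors as blocks, these are the notions of \S\ref{secweight}, and
\begin{equation}\label{JJ}
J_{M_0}(\gamma)=q^{\delta(I)}\langle\sJ_I,h_n\rangle.
\end{equation}
Lemma \ref{fiber} extends to plane data.

\begin{lem}\label{ext}
Let $I=B\sqcup B'$. Let $\Lambda_\bullet,\Lambda'_\bullet$ be filtrations of level $r$ on $E_B,E_{B'}$, of types $y,y'$. The number of filtrations of level $r$ on $E$ which intersect $E_B$ in $\Lambda_\bullet$ and project onto $\Lambda'_\bullet$ is $q^{\delta+b}$, where
$$
\delta=\delta(I)-\delta(B)-\delta(B'),\qquad b=\sum_{i,j}\big(\lceil y_i-y'_j\rceil-\lceil y_i-y'_j+r\rceil\big).
$$
\end{lem}

\begin{proof}
Choose $x_j\in\Lambda'_{s_j}$, $0\leq s_j<1$, lifting a basis of the graded pieces. Each element of $\Lambda'_s$ is uniquely a series in the $\ep^mx_j$, $m+s_j\geq s$, with Teichm\"uller coefficients. Write $\gamma x_j=\sum_lC_{jl}x_l$ in this way, with $C_{jl}\in\mathcal A$.

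An extension is determined by the classes $v_j\in E_B/\Lambda_{s_j}$ such that $x_j+v_j$ lies in its term of index $s_j$. They satisfy
$$
\gamma v_j-\sum_lC_{jl}v_l\in\Lambda_{s_j+r}.
$$
Conversely, given such $v_j$, let $\Lambda''_s$ be generated by $\Lambda_s$ and the $\ep^m(x_j+v_j)$ with $m+s_j\geq s$. Using these relations and $p=\ep h$, we can rewrite any element of $\Lambda''_s$, modulo $\Lambda_s$, as a Teichm\"uller series in those generators. Such a series lies in $E_B$ only if it is zero. So $\Lambda''_\bullet$ is an extension.

Comparing volumes, the number of solutions is $q^b|\Delta|_{E_B}^{-1}$, where $\Delta=\det(Y-C)$. The same rewriting shows that $Y-C$ presents the $\mathcal A$-module $\Lambda'_0$. Hence $\Delta$ is an equation of the curve of $B'$, and $|\Delta|_{E_B}^{-1}=q^\delta$.
\end{proof}

\subsection{Harder--Narasimhan reduction}

\begin{prop}\label{cumulant}
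We have $\kappa_I(\sQ_B)=(t-1)^{|I|-1}\sJ_I+O\big((t-1)^{|I|}\big)$.
\end{prop}

\begin{proof}
An \emph{object} on $B$ is a pair $(\Lambda,a)$, with $\Lambda$ a lattice of $E_B$ and $a\in\br^B$. Its degree is $\deg\Lambda+\sum a_i$, and its slope is its degree divided by $|B|$. For $S\subset B$ it has the subobject $(\Lambda\cap E_S,a|_S)$, with quotient $(\pr_{B\setminus S}\Lambda,a|_{B\setminus S})$. The degree is additive, and it is supermodular in $S$. So Harder--Narasimhan filtrations exist and are unique.

Let $t>1$, and let $\xi_i$ be commuting variables with $\xi_i^2=0$. For each class $\mathcal C$ of objects below, put
$$
[\mathcal C]=1+\sum_{B\neq\emptyset}\xi^B\,q^{-\delta(B)}{\sum}'\chi(\Lambda)\int_{(\Lambda,a)\in\mathcal C}t^{-\deg(\Lambda,a)}\,da,
$$
where $\xi^B=\prod_{i\in B}\xi_i$. By lemma \ref{ext} with $r=0$, the sum of $q^{-\delta(B)}\chi(\Lambda)$ over the extensions of two lattices is the product of the corresponding quantities for the two.

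Let $\mathcal C_+$ be the class of objects with all slopes $>0$, and $\mathcal C_-$ the class with all slopes $\leq0$. For fixed $\Lambda$ and fixed degree, the $a$ for which $(\Lambda,a)$ is semistable form a translate of the polytope of $\Lambda$. So the semistable objects of positive slope on $B$ contribute $\sJ_B/\log t$. Coincidences between slopes have measure zero, so the Harder--Narasimhan filtration gives
$$
[\mathcal C_+]=\exp\Big(\sum_B\xi^B\,\sJ_B/\log t\Big).
$$

Let $\mathcal D$ be the class defined by $a_i+\deg(\co_{E_i}\pr_i\Lambda)\geq0$ for all $i$. Then
$$
[\mathcal D]=1+\sum_B\xi^B\,\sQ_B/(\log t)^{|B|}.
$$
Every object has a unique subobject in $\mathcal C_+$ with quotient in $\mathcal C_-$. For $i$ in the support of the subobject the inequality is automatic, since the quotient of the subobject on $\{i\}$ has positive degree. For the other $i$ it depends only on the quotient. Hence
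$$
[\mathcal D]=[\mathcal C_+]\cdot[\mathcal D\cap\mathcal C_-].
$$
In the last factor the integrals are over subsets of $\{a_i\geq0,\ \sum a_i\leq-\deg\Lambda\}$. So this factor is bounded as $t\to1$. Now take the coefficient of $\xi^I$ in the logarithm.
\end{proof}

\subsection{The monomial transform}\label{sectransform}

Suppose that $\gamma$ is invertible and topologically nilpotent. Suppose also that each block has a single \emph{slope} $r_i=\val(\gamma)/\val(\ep)$. On the product of the blocks of slope $d/e$, written in lowest terms, put
$$
\ep'=\gamma^a\ep^b,\qquad\gamma'=\gamma^e\ep^{-d},\qquad ad+be=1,\quad 0\leq a<e.
$$
Then $\gamma'$ is a unit, $\ep=\ep'^e\gamma'^{-a}$ and $\gamma=\ep'^d\gamma'^b$. We get a plane datum, the \emph{transform}, whose rank is divided by $e$. We mark its invariants with a prime. For mixed slopes we put $\delta'_{ij}=0$ and $\sJ'_B=0$.

Let $\rho=d/e$ be the smallest slope, and consider the filtrations of level $\rho$.
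\begin{itemize}
\item[(T1)] If there are several slopes, every such filtration splits. Indeed it is stable under $\gamma^e\ep^{-d}$, and the idempotent of the part of slope $\rho$ is a limit of powers of this element. In particular $\rv=0$.
\item[(T2)] If there is one slope, comparing volumes gives $\gamma\Lambda_s=\Lambda_{s+\rho}$. So $\Lambda'_s=\Lambda_{s/e}$ defines a bijection with the filtrations of level $0$ of the transform. It preserves $\rv$.
\end{itemize}
Apply lemma \ref{ext} to the valuation filtrations of two blocks, at the level $\rho=\min(r_i,r_j)$. One of the two types is invariant under translation by $\rho$, so $b=-\rho n_in_j$. By (T1) and (T2), the number of extensions is $q^{\delta'_{ij}}$. Therefore
$$
\delta(B)=\nu(B)+\delta'(B),\qquad\nu(B):=\sum_{\{i,j\}\subset B}n_in_j\min(r_i,r_j).
$$

We need one more fact on the functions $\varphi_c$. Let $\mathcal R\subset\bq(q)$ be the ring of rational functions with no pole at a prime power. For $G=\gl_n$ and $\mathbf p=(y,\rho)$, call an adjacent chamber $c$ \emph{exact} if $\kg_c=\kg_{y',\rho}$ for some $(y',\rho)\in\bar c$.

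\begin{lem}\label{exact}
Every invariant function on $\sV(k)$ whose Fourier transform has nilpotent support is a combination of the $\varphi_{c'}$ with $c'$ exact. This applies to $\varphi_c$ if $c$ meets $r<\rho$. In that case the coefficients can be taken in $\mathcal R$, independently of $k$.
\end{lem}

\begin{proof}
The spaces $\sV$ and $\sV^*$ consist of representations of a union of linear and cyclic quivers, and of the opposite quivers. Each type of partial graded flag gives an exact $c'$, for which $\varphi_{c'}$ is proportional to the number of stable flags of that type. Its Fourier transform at $X^*$ is proportional to the number of such flags which $X^*$ lowers strictly.

A nilpotent orbit in $\sV^*$ is determined by the type of its flag of kernels $\ker(X^*)^m$. An element which strictly lowers a flag of this type has kernels at least as large. By triangularity, these types give a basis of the invariant functions with nilpotent support. It is indexed independently of $k$.

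If $c$ meets $r<\rho$, the annihilator of $\sV_c$ strictly lowers a complete flag, so it consists of nilpotent elements. By the Bruhat decomposition, all scalar products $\sum_X\varphi_c(X)\varphi_{c'}(X)$ are polynomials in $q$. The Gram determinant of the basis is non-zero at every prime power. Cramer's rule gives the last assertion.
\end{proof}

Distribute $\{1,\dots,n\}$ among the blocks according to their ranks. A partition $\sigma$ of $I$ then defines a Levi subgroup $L_\sigma\in\cl(A)$ of $\gl_n$, and the slopes define a vector in $\bq^n$.

\begin{prop}\label{universal}
We have
$$
\sJ_I=\sum_\sigma\sN_\sigma\big((q^{-\nu(B)}\sJ'_B)_{B\in\sigma}\big),
$$
where $\sigma$ runs over the partitions of $I$ whose parts have a single slope. The maps $\sN_\sigma$ are multilinear, with coefficients in $\mathcal R$. They depend only on $L_\sigma$ and on the vector of slopes.
\end{prop}

\begin{proof}
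Let $Y_B(y,r)=q^{-\delta(B)}\sum'\rv(\Lambda_\bullet)$, summed over the filtrations of $E_B$ of type $y$ and level $r$. For $(y,r)\in c$ put $Z_c^{L_\sigma}(y)=\prod_{B\in\sigma}Y_B(y_B,r)$. Put $Z^L=0$ for the other $L$.

This is a solution on $(0,\rho)$, by the proof of proposition \ref{issolution} with lemma \ref{ext} in place of lemma \ref{fiber}. For (S3), let $\mathbf p=(y,r)$ with $r>0$. On a filtration of type $y$ and level $r$, the element $\gamma$ induces some $X\in\sV(k)$, well defined up to conjugacy, and $X$ is nilpotent if $r<\rho$. The filtration has exactly $\varphi_c(X)$ refinements of the kind counted by $c$. So
\begin{equation}\label{refine}
Z_c^G(y)=q^{-\delta(I)}{\sum}'\,\rv(\Lambda_\bullet)\,\varphi_c(X).
\end{equation}
This also holds for $r=0$ and $c$ above level $0$.

Next we claim that the numbers $Y_I(y,0)$ are the monomial coefficients of $\sJ_I$, for any plane datum. A filtration of level $0$ is a lattice with a stable flag, together with the positions of the jumps in $[0,1)$. Shrink these positions to $0$, so that $\rv(\Lambda_\bullet)$ tends to $\rv(\Lambda_0)$. The derivative of the sum is calculated as in (S2). It vanishes, because $b=0$ at level $0$ and $\varpi_{Q^-}=-\varpi_Q$. This proves the claim.

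Apply lemma \ref{wall} at level $0$ to the constant function. By the claim and \eqref{refine}, the coefficients of $\sJ_I$ are universal combinations of values $Z_c^G(y)$, with $c$ meeting $0<r<\rho$. We show by induction on $n$ that all such values at rational points have an expression of the required form.

Terms with $L\neq G$ are products, and are covered by the induction. Modulo such terms, proposition \ref{reduce} reduces us to terminal chambers. Lemma \ref{exact} and \eqref{refine} then reduce us to exact chambers. Moving $y$ by (S2), we arrive at multiples of the $Y_I(y',\rho)$. These vanish in case (T1). In case (T2), by the claim, they are zero or monomial coefficients of $q^{-\nu(I)}\sJ'_I$.

None of the coefficients used depends on the blocks. The blocks enter only through the vanishing of some $Z^L$.
\end{proof}

\section{Calculations for $\gl_n$}

\subsection{The operator $D$}

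Fix distinct positive slopes $r_j=d_j/e_j$. We define a linear map $D$ on $\bigotimes_j\Sym$, which sends $\bigotimes_j\Sym_{m_j}$ to degree $n=\sum e_jm_j$.

Let $\tW$ be the group of bijections of $\bz$ commuting with $i\mapsto i+n$. Let $T_w$ be the standard basis of its Hecke algebra, with $(T_s-q)(T_s+1)=0$, and let $[T_u]$ denote the coefficient of $T_u$. Put $|u|=\frac1n\sum_{i=1}^n(u(i)-i)$. For a weak composition $a$ of $n$, let $\tW_a$ be the set of $v\in\tW$ which map each set $\{i>a_1+\dots+a_l\}$, $l\geq0$, into itself. Let $[a]!=\prod_l[a_l]_q!$.

Order the triples $(s,j,l)$, with $s\in\frac1{e_j}\bz$ and $1\leq l\leq m_j$, lexicographically. Identify them with $\bz$ so that $s\geq0$ corresponds to the positive integers. Then $\tau(s,j,l)=(s+r_j,j,l)$ is an element of $\tW$. Partitions $\lambda^j$ of $m_j$ define a Young subgroup $\mathfrak S_\lambda=\prod_j(\mathfrak S_{\lambda^j})^{e_j}$, which permutes the indices $l$ and is normalized by $\tau$. Put
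$$
\Theta_\lambda=\sum_{w\in\tau\mathfrak S_\lambda}T_w\Big/\sum_{w\in\tau\mathfrak S_\lambda}q^{\ell(w)},
$$
and define
\begin{equation}\label{D}
D\Big(\bigotimes_jh_{\lambda^j}\Big[\frac z{1-t}\Big]\Big)=\sum_a\frac{z^a}{[a]!}\sum_{u\in\tW_{(n)}}\ \sum_{v\in\tW_a}t^{|u|}\,[T_u]\big(\Theta_\lambda T_uT_{v^{-1}}\big).
\end{equation}

To interpret $D$, let $p>n$ and let $q$ be large. Given partitions $\mu^j$ of $m_j$, choose for each part $f$ of $\mu^j$ an element $c\in\bar k^\times$ of degree $f$, no two of them conjugate. With $d,e,a,b$ attached to $r_j$ as in \S\ref{sectransform}, put
$$
E_c=k(c)(\!(\varpi)\!),\qquad\ep=c^{-a}\varpi^e,\qquad\gamma=c^b\varpi^d\,\upsilon_c.
$$
The $\upsilon_c$ are independent and uniformly distributed in $1+\varpi\co_{E_c}$. We call the product of these the \emph{random datum of type $\mu$}. Its transforms have $R'=\co_E$.

\begin{lem}\label{random}
The function $D(\bigotimes p_{\mu^j})$ is the expectation of $\sum't^{-\deg\Lambda}\chi(\Lambda)$ for the random datum of type $\mu$. The coefficients of $D$ lie in $\mathcal R[t]$.
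\end{lem}

\begin{proof}
Work over $F=k(\!(\ep)\!)$. Index the standard topological $k$-basis of $F^n$ by $\bz$, so that $\tW\subset\gl_n(F)$. For $g\in\gl_n(F)$, put
$$
\mathcal Q(g)=\sum_{\Lambda\subset\co^n,\ g\Lambda\subset\Lambda}t^{\dim\co^n/\Lambda}\,\chi(g\,|\,\Lambda/\ep\Lambda).
$$
Its coefficients are locally constant, and invariant under conjugation by $\gl_n(\co)$.

\emph{Step 1.} Give the standard Iwahori subgroup $\ci$ volume $1$. Then
$$
\int_{\ci w\ci}|\{x\in\ci u\ci/\ci\mid x^{-1}gx\in\ci v\ci\}|\,dg=[T_u](T_wT_uT_{v^{-1}}),
$$
since both sides equal $q^{\ell(u)}\vol(\ci w\ci\cap u\ci v\ci u^{-1})$. So the right hand side of \eqref{D} is the mean of $\mathcal Q$ over $K\tau K$, where $K=K_\lambda=\ci\mathfrak S_\lambda\ci$.

\emph{Step 2.} Let $L$ be the Levi subgroup defined by the index $j$, and let $g\in\tau(K\cap L)$. We claim that $\mathcal Q$ has the same mean over $KgK$ and over $g(K\cap L)$, and that the same holds with $K$ replaced by its pro-unipotent radical $K^+$. This is a form of Casselman's lemma \cite{Ca}.

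Since the slopes are distinct, there are opposite unipotent radicals $N,\bar N$ for $L$ with the following property. Their Moy--Prasad filtrations at a suitable point of the facet of $K$ satisfy $g^{-1}N_\beta g\subset N_{\beta+\eta}$ and $g\bar N_\alpha g^{-1}\subset\bar N_{\alpha+\eta}$, for some $\eta>0$. For $\alpha,\beta>0$ consider the group $K_{\alpha,\beta}=\bar N_\alpha(K\cap L)N_\beta$. It equals $K$ for small $\alpha,\beta$. By conjugation invariance, the means over $gK_{\alpha,\beta}$, $K_{\alpha,\beta}g$ and $K_{\alpha,\beta}gK_{\alpha,\beta}$ agree. For $x\in N_\beta$ we have
$$
x^{-1}gK_{\alpha,\beta+\eta}\,x=gK_{\alpha,\beta+\eta}\,x,
$$
and these cosets cover $gK_{\alpha,\beta}$ evenly. So the mean does not depend on $\beta$. Similarly, using $K_{\alpha,\beta}g$, it does not depend on $\alpha$. Let $\alpha,\beta\to\infty$. The proof for $K^+$ is the same.

\emph{Step 3.} Take $\lambda^j=(m_j)$, so that $K/K^+=\prod_j\gl_{m_j}(k)^{e_j}$. For $g\in\tau(K\cap L)$, let $\bar g\in\prod_j\gl_{m_j}(k)$ be the action of $(g^{e_j}\ep^{-d_j})_j$ on the graded pieces with $s=0$. The mean of $\mathcal Q$ over $K^+gK^+$ is a class function of $\bar g$.

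The term of $\mathcal Q$ coming from one chain of lattices is left invariant under the stabilizer of this chain in $K$. The image of that stabilizer in $K/K^+$ contains a Borel subgroup. So our class function is a sum of functions, each left invariant under some Borel subgroup. It is therefore a combination of the permutation characters on partial flags. In other words, it equals $\mathcal T(\bigotimes\chi(\bar g_j))$ for a linear map $\mathcal T$.

By Burnside's lemma, the mean of $\chi$ over a parabolic subgroup of type $\lambda$ is $h_\lambda$. By steps 1 and 2, $\mathcal T(\bigotimes h_{\lambda^j})$ is then the right hand side of \eqref{D}. Hence $\mathcal T(f)=D(f[z/(1-t)])$.

\emph{Step 4.} Identify $\co_E$ with $\co^n$, compatibly with the valuation filtrations. The random element with all $\upsilon_c=1$ becomes some $g\in\tau(K\cap L)$ with $\chi(\bar g_j)=p_{\mu^j}$. As $p>n$, its eigenvalues have distinct leading terms. By Hensel's lemma, the mean of $\mathcal Q$ over $g(K^+\cap L)$ is its mean over the $\upsilon_c$. Finally, sorting the lattices by the ideal $\co_E\Lambda$ gives
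$$
\mathcal Q(\gamma)=\prod_c(1-t^{\deg c})^{-1}{\sum}'\,t^{-\deg\Lambda}\chi(\Lambda).
$$
This proves the first assertion. The degree in $t$ of the last sum is bounded in terms of the discriminant of $\gamma$, uniformly in $q$. The coefficients of \eqref{D} lie in $\mathcal R$, so the second assertion follows.
\end{proof}

\subsection{General elements}

Take a plane datum, with its field factors as blocks. Let $\psi_f$ be the Adams operation $z_i\mapsto z_i^f$, $q\mapsto q^f$, $t\mapsto t^f$.

\begin{defn}\label{defS}
The family $(\sS_B)_{B\subset I}$, with $\sS_\emptyset=1$, is defined as follows. If $n=1$, put $\sS_I=p_1$. Otherwise apply the following two steps alternately.
\begin{itemize}
\item[(a)] Decompose $R$ into local rings, with residue fields $k_x$ of degree $f_x$ over $k$. Write $I=\bigsqcup I_x$ accordingly. On the factor $x$, subtract from $\gamma$ an element of $\mathbf W(k_x)[\ep]$ so that it becomes invertible and topologically nilpotent. This gives a plane datum over $k_x$, with family $\sS^x$. Put $\sS_B=\prod_x\psi_{f_x}(\sS^x_{B\cap I_x})$.
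\item[(b)] For $\gamma$ invertible and topologically nilpotent, write $I=\bigsqcup I_j$ according to the slopes. Let $\sS^j$ be the family of the transform of $E_{I_j}$. Put $\sS_B=D\big(\bigotimes_j\sS^j_{B\cap I_j}\big)$.
\end{itemize}
\end{defn}

The recursion stops. Indeed, a round which does not lower the rank replaces $R$ by $R[\gamma/\ep^d]\subset\co_E$, with $d\geq1$. This ring is strictly larger than $R$ unless $n=1$.

\begin{thm}\label{general}
For every non-empty $B\subset I$,
$$
\kappa_B\big(q^{-\delta(B')}\sS_{B'}\big)=(t-1)^{|B|-1}\sJ_B+O\big((t-1)^{|B|}\big).
$$
\end{thm}

\begin{proof}
We follow the recursion, and write the argument for $B=I$. The case $n=1$ is clear.

Consider step (a). If there are several local factors, all lattices split and the family is multiplicative, so $\sJ_I$ and the cumulant both vanish. Suppose that there is one factor, with residue degree $f$. The two data then have the same lattices. Degrees and intersection numbers over $k$ are $f$ times those over $k_x$, and $\chi$ changes by $z_i\mapsto z_i^f$. So $\sJ_I$ acquires a factor $f^{|I|-1}$. This agrees with $(t^f-1)^{|I|-1}\sim f^{|I|-1}(t-1)^{|I|-1}$.

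Consider step (b). Let $\sigma$ be a partition of $I$ whose parts have a single slope. For $B\in\sigma$ of slope $r_j$, let $g_B$ be an element of degree $n_B/e_j$ in the $j$-th factor of $\bigotimes\Sym$. Let $D_\sigma((g_B))$ be the cumulant, over the set $\sigma$, of the family
$$
\sigma'\longmapsto q^{-\nu(\bigcup\sigma')}D\Big(\prod_{B\in\sigma'}g_B\Big),\qquad\sigma'\subset\sigma.
$$
We claim that, for $g_B$ independent of $t$,
\begin{equation}\label{key}
D_\sigma\big((g_B)\big)=(t-1)^{|\sigma|-1}\,\sN_\sigma\big((q^{-\nu(B)}g_B)\big)+O\big((t-1)^{|\sigma|}\big).
\end{equation}
Both sides are multilinear, with coefficients in $\mathcal R[t]$. So we may assume that $g_B=p_{\mu_B}$ and that $q$ is a large prime.

Take a random datum with one block of type $\mu_B$ for each $B\in\sigma$. Its transforms have $R'=\co_E$. Hence their invariant $\sJ'$ is $p_{\mu_B}$ on the block $B$, and is zero on any set of two or more blocks. By proposition \ref{universal}, the invariant $\sJ$ of the whole random datum is $\sN_\sigma((p_{\mu_B}))$. The intersection numbers within $\sigma'$ add up to $\nu(\bigcup\sigma')-\sum_{B\in\sigma'}\nu(B)$. Take the expectation of proposition \ref{cumulant}, and use lemma \ref{random}. This gives \eqref{key}.

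Now put $\sS'_B=\bigotimes_j\sS^j_{B\cap I_j}$ and $g_B=\kappa_B(q^{-\delta'}\sS')$. For mixed slopes $g_B=0$. Otherwise $g_B=(t-1)^{|B|-1}(\sJ'_B+O(t-1))$, by induction. Expanding $\sS'$ in its cumulants, we find for all $S\subset I$
$$
q^{-\delta(S)}\sS_S=\sum_{\sigma\text{ partition of }S}q^{-\nu(S)}D\Big(\prod_{B\in\sigma}g_B\Big).
$$
Expand each term on the right in its own cumulants. Since a family determines its cumulants, we get
$$
\kappa_I(q^{-\delta}\sS)=\sum_\sigma D_\sigma\big((g_B)_{B\in\sigma}\big).
$$
By \eqref{key}, this is
$$
(t-1)^{|I|-1}\sum_\sigma\sN_\sigma\big((q^{-\nu(B)}\sJ'_B)\big)+O\big((t-1)^{|I|}\big).
$$
We conclude by proposition \ref{universal}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The formula follows from theorem \ref{general} and \eqref{JJ}, because $\langle\,\cdot\,,\sum_nh_n\rangle$ is a ring homomorphism. The result lies in $\mathcal R$, and depends only on the discrete data of definition \ref{defS}. These data are unchanged by an unramified extension of $F$ of degree prime to $n!$. So the result takes values with bounded denominators at infinitely many integers. It is therefore a polynomial.
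\end{proof}

\subsection{Split elements}

Put $\bar q=q^{-1}$. We use the following formula of Carlsson and Mellit \cite[Thm.~A]{CM}:
\begin{equation}\label{CM}
\nabla e_n\Big[\frac{zz'}{(1-\bar q)(1-t)}\Big]=\sum\frac{t^{\sum m_i}\,\bar q^{\,\mathrm{dinv}}}{\mathrm{aut}}\prod_iz'_{a_i}z_{b_i}.
\end{equation}
The sum is over the multisets of $n$ triples $(m_i,a_i,b_i)\in\bz_{\geq0}\times\bz_{>0}^2$, sorted by decreasing $m$, then increasing $a$, then increasing $b$. The number $\mathrm{aut}$ is the product of the $(1-\bar q)\cdots(1-\bar q^{\,l})$ over the multiplicities $l$ of the triples, and
$$
\mathrm{dinv}=\sum_{i<j}\max\big(0,\ m_j-m_i+\mathbf 1_{a_i>a_j}+\mathbf 1_{b_i>b_j}\big).
$$

\begin{prop}\label{Dnabla}
For the single slope $1$, we have $D=q^{\binom n2}\,\omega\nabla\omega$ on $\Sym_n$.
\end{prop}

\begin{proof}
This is the lattice interpretation of \eqref{CM}; compare \cite{KTr,O2}. Keep the notation of lemma \ref{random}. For $X\in\kg(k)$, consider the mean of $\mathcal Q$ over $\ep X+\ep^2\kg(\co)$. As a function of $X$, each chain of lattices contributes a multiple of the characteristic function of a subspace containing a Borel subalgebra. By lemma \ref{exact}, the mean is a linear function of $\chi(X)$. Evaluating on invertible $X$ shows that it is $\mathcal T(\chi(X))$.

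Integrate against $\chi(X)[z']$ over $\kg(\co)$, with the additive measure giving $\gl_n(\co)$ volume $1$. Summing over the orbits of pairs of flags gives $\int\chi(X)[z']\chi(X)[z]\,dX=h_n[zz'/(1-\bar q)]$. Hence
$$
Dh_n\Big[\frac{zz'}{(1-\bar q)(1-t)}\Big]=\int_{\kg(\co)}\chi(X)[z']\,\mathcal Q(\ep X)\,dX.
$$

Apply $\omega$ in the variables $z$. For nilpotent $X'$, the coefficient of $z^\beta$ in $\omega\chi(X')$ is $q^{\sum\binom{\beta_l}2}$ times the number of flags of type $\beta$ strictly lowered by $X'$ \cite[III.3]{M}. Consider the pairs formed by a flag in $k^n$ and a flagged lattice in $\co^n$. Their $\gl_n(\co)$-orbits are indexed by the multisets in \eqref{CM}. We represent an orbit by the points $x=(\eta a_i)$ and $y=(m_i-\eta b_i)$ of $\ka$, with $\eta>0$ small. It contributes $t^{\sum m_i}\prod z'_{a_i}z_{b_i}/\mathrm{aut}$, multiplied by
$$
q^{|\{i<j\,\mid\,b_i=b_j\}|}\cdot\big[\kg_{x,0}\cap\kg_{y,(-1)+}:\kg_{x,0}\cap\kg_{y,0}\big].
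$$
In this product each pair $i<j$ gives one factor $q$, unless $x_i-x_j$ and $y_i-y_j$ lie in the same component of $\br\setminus\bz$. The exceptional pairs are exactly those counted by $\mathrm{dinv}$. So the sum is $q^{\binom n2}$ times the right hand side of \eqref{CM}. The proposition follows from the Cauchy formula.
\end{proof}

\begin{proof}[Proof of theorem \ref{nabla}]
By theorem \ref{split}, $J_A(\gamma)$ is a polynomial in $q$ determined by the root valuations. So we may suppose that $q>n$. In step (a) of definition \ref{defS} we can then choose the subtracted element so that all slopes equal $1$. Proposition \ref{Dnabla} gives $q^{-\delta(B)}\sS_B=\omega g_{B,0}$, and we apply theorem \ref{main}.
\end{proof}

\end{document}
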